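\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\E}{\mathrm E}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the diversity bound\\ for uniform intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it diversity} of an intersecting family is the least number of its sets that avoid a single element. Kupavskii proved that, for some constant $C$ and all $n>Ck$, an intersecting family of $k$-subsets of an $n$-set has diversity at most $\binom{n-3}{k-2}$, and that only subfamilies of the ``two out of three'' family attain this value. We give a short elementary proof of both assertions, with $C=400$. It uses no junta approximation, no shifting and no Kruskal--Katona theorem. The main step is to evaluate one polynomial at two points and to observe that a variance is nonnegative.
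\end{abstract}

\section{Introduction}

Write $[n]$ for $\{1,\ldots,n\}$ and $\binom{[n]}{k}$ for the collection of its $k$-element subsets. A family $\ff\subset\binom{[n]}{k}$ is {\it intersecting} if it has no two disjoint members. The {\it degree} of an element is the number of members of $\ff$ that contain it, and $\Delta(\ff)$ stands for the maximum degree. The {\it diversity} of $\ff$ is $\gamma(\ff):=|\ff|-\Delta(\ff)$. Thus every element is avoided by at least $\gamma(\ff)$ members of $\ff$.

By the Erd\H os--Ko--Rado theorem \cite{EKR}, for $n\ge 2k$ the maximum size of an intersecting family is attained by a family of diversity $0$. Katona asked how large the diversity can be. The natural candidate is
$$\aaa_2:=\Big\{A\in\binom{[n]}{k}: |A\cap[3]|\ge 2\Big\},$$
whose diversity is $\binom{n-3}{k-2}$. It was shown to be optimal by Lemons and Palmer \cite{LP} for $n>6k^3$, and by Frankl \cite{F17} for $n\ge 6k^2$. Kupavskii \cite{Kup} was the first to reach a linear range $n>Ck$. His constant is unspecified, since his proof rests on the junta theorem of Dinur and Friedgut \cite{DF}.

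Explicit constants came later. Frankl \cite{F20} obtained $C=72$, and Frankl and Wang obtained $C=36$ \cite{FW} and then $C=10$ (see \cite[Theorem~1.3]{Zh}). The proof in \cite{FW} combines a refined shifting procedure with the Kruskal--Katona theorem, Katona's intersecting shadow theorem and several bounds for cross-intersecting families. Very recently, Zhang \cite{Zh} covered all $n\ge\max\{4k,6000\}$ by a delicate spectral analysis of the upper shadows of the family. Examples of Huang \cite{Hu} show that $C$ cannot be smaller than $2+\sqrt3$.

In this note we reprove Kupavskii's theorem, including the case of equality, aiming at simplicity rather than at a good constant.

\begin{thm}\label{thmmain}
Let $k\ge 2$ and $n\ge 400k$, and let $\ff\subset\binom{[n]}{k}$ be intersecting. Then $\gamma(\ff)\le\binom{n-3}{k-2}$. If equality holds, then $\ff$ is contained in an isomorphic copy of $\aaa_2$.
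\end{thm}

For $k=1$ an intersecting family has at most one member, so the bound is trivial. The only outside fact we use is that a binomial random variable with an integer mean is at least as large as its mean with probability at least $1/2$ \cite{KB}. Even this can be avoided (see Section~\ref{secrem}).

Several ideas below are borrowed. Deducing the diversity bound from a lower bound on $\Delta(\ff)/|\ff|$ is Frankl's plan \cite{F20}. Splitting the family according to its traces on three elements, and playing cross-intersecting parts against each other, is done in \cite{Kup}. The identities \eqref{eqtwo} are the Hoffman-type identity and Parseval's identity for the $p$-biased measure, as used by Friedgut \cite{Fri}. The low levels of the spectrum of the disjointness graph were applied to degrees by Huang and Zhao \cite{HZ}, and to diversity by Zhang \cite{Zh}. What we believe to be new is the proof of Theorem~\ref{thmdeg} through inequality \eqref{eqvar}, together with the very short passage from there to Theorem~\ref{thmmain}.

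\section{Proof of Theorem~\ref{thmmain}}

Throughout this section, $p:=k/n\le 1/400$, $q:=1-p$ and $\lambda:=p/q$. The argument is driven by the following bound on the maximum degree. A stronger bound was obtained by shifting in \cite{FW}. We prove ours from scratch at the end of the section.

\begin{thm}\label{thmdeg}
Let $n\ge 400k>0$. If $\G\subset\binom{[n]}{k}$ is intersecting and $|\G|>160\lambda^3\binom nk$, then $\Delta(\G)>0.55|\G|$.
\end{thm}

Put $N:=\binom{n-3}{k-2}$, and let $\ff$ be an intersecting family with $\gamma(\ff)\ge N$. We show that $\ff\subset\aaa_2$ after relabelling the elements. This gives both assertions of Theorem~\ref{thmmain}, since only $N$ members of $\aaa_2$ avoid the element $1$.

As $k\ge2$ and $q^4\ge0.99>320p$, we have
\begin{equation}\label{eqN}
\frac{N}{\binom nk}=\frac{k(k-1)(n-k)}{n(n-1)(n-2)}\ge\frac{p^2q}{2}>160\lambda^3.
\end{equation}
Hence Theorem~\ref{thmdeg} applies to every subfamily of $\ff$ with at least $N$ members. We use it twice to locate the three special elements.

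Let $1$ be an element of maximum degree in $\ff$. At least $N$ members avoid $1$, so some element, say $2$, lies in $s>0.55N$ of them. Let $\G_2$ consist of these $s$ sets. The degree of $1$ is at least that of $2$, so we can also choose a family $\G_1$ of $s$ members of $\ff$ that contain $1$ and avoid $2$. The union $\G_1\cup\G_2$ has $2s>N$ members, so some element lies in more than $1.1s$ of them. This element is neither $1$ nor $2$, and we call it $3$. It lies in more than $0.1s>0.05N$ members of {\it each} of $\G_1$ and $\G_2$.

For $S\subset[3]$ put $\ff_S:=\{F\setminus[3]: F\in\ff,\ F\cap[3]=S\}$, and for $i\in[3]$ define $\eps_i\in[0,1]$ by
$$|\ff_{[3]\setminus\{i\}}|=(1-\eps_i)N.$$
We have just shown that two of the three numbers $\eps_i$ are less than $0.95$. Nothing else about the choice of $1,2,3$ is needed, so we relabel these elements to have $\eps_1\le\eps_2\le\eps_3$. Then $\eps_2<0.95$. Since at least $N$ members of $\ff$ avoid $3$,
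\begin{equation}\label{eqavoid}
\eps_3N\le|\ff_{\{1\}}|+|\ff_{\{2\}}|+|\ff_\emptyset|.
\end{equation}

To bound the right-hand side, call two families {\it cross-intersecting} if no member of one is disjoint from a member of the other. The next lemma is a weak form of an inequality of Bollob\'as and Thomason \cite{BT}. Its direct proof, given below, is probably folklore.

\begin{lem}\label{lemcross}
Let $a,b\ge0$ and $r\ge1$ be integers with $ra+b\le m$. If $\aaa\subset\binom{[m]}{a}$ and $\bb\subset\binom{[m]}{b}$ are cross-intersecting and $|\aaa|=(1-\eps)\binom ma$, then $|\bb|\le\eps^r\binom mb$.
\end{lem}

We first finish the proof of Theorem~\ref{thmmain}. Take $r:=\lfloor n/k\rfloor-1\ge399$, so that $r(k-2)+k\le n-2r\le n-3$. The family $\ff_{[3]\setminus\{i\}}$ is cross-intersecting with both $\ff_{\{i\}}$ and $\ff_\emptyset$. Lemma~\ref{lemcross}, on the ground set $[n]\setminus[3]$ and with $a=k-2$, gives
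\begin{equation}\label{eqsmall}
|\ff_{\{i\}}|\le\eps_i^r\binom{n-3}{k-1},\qquad |\ff_\emptyset|\le\eps_i^r\binom{n-3}{k}\qquad (i\in[3]).
\end{equation}
Substituting into \eqref{eqavoid}, and using $2\binom{n-3}{k-1}+\binom{n-3}{k}\le\binom nk$, we obtain
$$\eps_3N\le\eps_2^r\binom nk\le\eps_3\cdot0.95^{r-1}\binom nk\le\eps_3N\cdot 3(r+2)^2\,0.95^{r-1}.$$
The last step follows from \eqref{eqN} and $1/p<r+2$. The factor $3(r+2)^2\,0.95^{r-1}$ is decreasing for $r\ge399$, and at $r=399$ it is less than $5\cdot10^5e^{-19}<1$. Therefore $\eps_3=0$, and so all $\eps_i$ vanish. By \eqref{eqsmall}, the families $\ff_\emptyset,\ff_{\{1\}},\ff_{\{2\}},\ff_{\{3\}}$ are empty, which means that $\ff\subset\aaa_2$. \qed

\medskip
It remains to prove the two auxiliary statements.

\begin{proof}[Proof of Lemma~\ref{lemcross}]
Choose $A_1,\ldots,A_r\in\binom{[m]}{a}$ uniformly and independently. Then choose $B$ uniformly among the $b$-sets disjoint from all of them; such sets exist because $ra+b\le m$. By symmetry, $B$ is uniformly distributed on $\binom{[m]}{b}$. If $B\in\bb$, then none of $A_1,\ldots,A_r$ is in $\aaa$, and the latter event has probability $\eps^r$.
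\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdeg}]
Suppose that $\Delta(\G)\le0.55|\G|$, and put $\alpha:=|\G|/\binom nk>0$. We show that $\alpha<160\lambda^3$.

\medskip
\textbf{A random set.} We enlarge a random member of $\G$ so that its distribution can be compared with the product measure $\mu_p(X):=p^{|X|}q^{n-|X|}$. Let $Z$ be binomial with parameters $n$ and $p$. Its mean is the integer $k$, so $\Pr[Z\ge k]\ge1/2$. Let $L$ be distributed as $Z$ conditioned on $Z\ge k$. Then $\Pr[L=\ell]\le2\Pr[Z=\ell]$ for all $\ell$, and in particular $\E L\le2k$.

Choose $G\in\G$ uniformly and independently of $L$, and form $R$ by adding to $G$ a uniformly random set of $L-k$ further elements. A set $X$ of size $\ell\ge k$ contains at most $\binom\ell k$ members of $\G$, and so
\begin{equation}\label{eqdens}
\Pr[R=X]\le\frac{\Pr[L=\ell]\binom\ell k}{|\G|\binom{n-k}{\ell-k}}=\frac{\Pr[L=\ell]}{\alpha\binom n\ell}\le\frac2\alpha\,\mu_p(X).
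\end{equation}
An element outside $G$ is added with probability $(\E L-k)/(n-k)\le\lambda$. Thus $\Pr[i\in R]\le0.55+0.45\lambda\le0.55+p$ for every $i\in[n]$.

Let $y_i:=(\mathbf 1_{i\in R}-p)/q$. That is, $y_i=1$ if $i\in R$, and $y_i=-\lambda$ otherwise. Put $c_i:=\E y_i$ and $\sigma_{ij}:=\mathrm{Cov}(y_i,y_j)$. Then $|c_i|\le0.55/q$. Also $\sigma_{ii}\le1/(4q^2)$, because an indicator has variance at most $1/4$. Hence
\begin{equation}\label{eqdiag}
c_i^2+2\sigma_{ii}\le\frac{0.55^2+0.5}{q^2}\le0.81.
\end{equation}

\textbf{A polynomial.} Let $R'$, with the corresponding variables $y_i'$, be an independent copy of $R$. Consider
$$W(z):=\E\prod_{i=1}^n(1+zy_iy_i')=\sum_{j=0}^nw_jz^j,\qquad\text{where}\quad w_j=\sum_{|S|=j}\Big(\E\prod_{i\in S}y_i\Big)^2\ge0.$$
We claim that
\begin{equation}\label{eqtwo}
W(-1)=0\qquad\text{and}\qquad W(1/\lambda)=\sum_{X\subset[n]}\frac{\Pr[R=X]^2}{\mu_p(X)}.
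\end{equation}
Indeed, $\G$ is intersecting, so $R$ and $R'$ always share an element $i$, and its factor $1-y_iy_i'$ is zero. Next, $1+y_iy_i'/\lambda$ equals $1/p$ if $i$ lies in both sets, $1/q$ if it lies in neither, and $0$ otherwise. So at $z=1/\lambda$ the product equals $1/\mu_p(R)$ if $R=R'$, and vanishes otherwise. This proves \eqref{eqtwo}.

By \eqref{eqdens}, $W(1/\lambda)\le2/\alpha$. As $w_0=1$ and $\lambda<1$, it follows that
\begin{equation}\label{equpper}
1-w_1+w_2=w_3-w_4+\ldots\le\lambda^3W(1/\lambda)\le\frac{2\lambda^3}{\alpha}.
\end{equation}

\textbf{A variance.} On the other hand, $w_1=\sum_ic_i^2$ and, summing over ordered pairs,
\begin{align}
2w_2&=\sum_{i\ne j}(c_ic_j+\sigma_{ij})^2\ \ge\ \sum_{i\ne j}\big(c_i^2c_j^2+2c_ic_j\sigma_{ij}\big)\notag\\
&=w_1^2+2\,\mathrm{Var}\Big(\sum_ic_iy_i\Big)-\sum_ic_i^2\big(c_i^2+2\sigma_{ii}\big)\ \ge\ w_1^2-0.81w_1,\label{eqvar}
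\end{align}
where the last step uses \eqref{eqdiag}. Consequently,
$$1-w_1+w_2\ge1-1.405w_1+\frac{w_1^2}{2}\ge1-\frac{1.405^2}{2}>\frac1{80}.$$
Comparing this with \eqref{equpper}, we get $\alpha<160\lambda^3$.
\end{proof}

\section{Where do the constants come from?}\label{secrem}

The number $0.55$ has to meet two demands. It must exceed $1/2$, so that the third element is popular in both $\G_1$ and $\G_2$. It must also keep the final quadratic in $w_1$ positive. With $d$ in place of $0.55$ and with $p\to0$, this requires $d^2+\frac12<2\sqrt2-2$, which holds for $d\le0.57$. The resulting margin $1/80$ is small, and through \eqref{eqN} it is responsible for the constant $400$. We do not expect this argument to approach the range $n\ge4k$ treated in \cite{Zh}.

The fact quoted from \cite{KB} affects only the value of the constant. One may instead run the proof of Theorem~\ref{thmdeg} with $p:=2k/n\le 1/400$. Chebyshev's inequality then gives $\Pr[Z<k]\le2k/(k+1)^2\le1/2$, while $\E L\le4k$ still gives $\Pr[i\in R]\le0.55+p$. The rest of that proof is unchanged, with $\lambda=2k/(n-2k)$. The inequality $N>160\lambda^3\binom nk$ now holds for $n\ge3000k$, so in this range Theorem~\ref{thmmain} follows from first principles.

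\end{document}
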